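\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\X}{\mathbb X}
\newcommand{\Y}{\mathbb Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\BS}{\operatorname{BS}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title[Formation of Burgers vortices]{Formation of Burgers Vortices from Large Three-Dimensional Vorticity: Global Regularity and Convergence under Strong Strain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Burgers vortices are known to attract small three-dimensional perturbations. We prove that they attract three-dimensional vorticity of arbitrary size once the background strain is strong. The initial vorticity is only assumed to be bounded, with algebraic decay away from the stretching axis. The Navier--Stokes solution is then global and smooth, and it converges exponentially to the Burgers vortex with the same circulation. The vortex appears within a bounded window around an explicit time. This holds for every circulation if the strain is axisymmetric or close to it, and for every asymmetry $\lambda<1$ if the net circulation is small. More generally, it holds whenever the planar problem has a globally attracting, linearly stable equilibrium. We also show that no tube forms when $\lambda\ge1$, and that every nonzero linear strain, if strong enough, prevents blow-up for compactly supported initial vorticity.
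\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Intense vorticity in turbulent flows is largely organized into thin tubes. The classical explanation is that a surrounding strain collects diffuse vorticity and stretches it until viscosity stops the concentration. Burgers~\cite{Bu} found the equilibrium at which this process should end. For his solution to explain the tubes, it has to be stable, and it also has to be reached from vorticity that initially looks nothing like it.

Robinson and Saffman~\cite{RS} and Moffatt, Kida and Ohkitani~\cite{MKO} studied the corresponding equilibria in a non-axisymmetric strain. The collapse of strained vortex sheets into tubes was examined by Lin and Corcos~\cite{LC} and by Neu~\cite{Neu}. These works are numerical or asymptotic, and they concern flows that do not vary along the axis.

For such flows the formation problem is solved when the strain is axisymmetric. Lundgren's transformation~\cite{Lu} reduces it to the long-time behaviour of the planar Navier--Stokes equations. Giga and Kambe~\cite{GK} treated small data, and Gallay and Wayne~\cite{GW05} proved convergence for all integrable data. Asymmetric vortices were constructed in~\cite{GW06,GW07,Ma}. We refer to~\cite{GMreview} for a survey.

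In three dimensions the available theory is local. The usual energy method fails even at small Reynolds number~\cite{LH}. Stability under small perturbations was proved by Gallay and Wayne~\cite{GW06} for small circulation, and by Gallay and Maekawa~\cite{GM} for the axisymmetric vortex of any circulation. Recently Jia and Tao~\cite{JT} extended it to weakly asymmetric vortices, with an asymmetry threshold independent of the circulation and with the optimal decay rate. In all these results the initial vorticity must already be close to the vortex, and the admissible distance tends to zero as the circulation grows; see~\cite{GM,SR}. We know of no earlier result on formation from large three-dimensional data. For such data it is not even clear that the solution stays smooth, since the strain amplifies vorticity exponentially.

We prove formation and global regularity for data of any size, provided that the strain is strong. The closest analogues known to us concern flows without strain: global regularity under fast rotation~\cite{BMN,CDGG}, and for data that vary slowly in one direction~\cite{CG}. As in those works, the solution is eventually governed by a two-dimensional flow of arbitrary size. Here the slow variation is not assumed, but is produced by the stretching itself.

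We normalize the viscosity to one and consider solutions of
\[
 \partial_tV+(V\cdot\nabla)V=\Delta V-\nabla P,\qquad \nabla\cdot V=0,
\]
of the form $V=\gamma Mx+u^\gamma$, where $x=(x_h,z)\in\R^2\times\R$ and
\[
 M=\operatorname{diag}(-a_1,-a_2,1),\qquad
 a_1=\frac{1+\lambda}2,\qquad a_2=\frac{1-\lambda}2 .
\]
Up to a rotation, every nonzero symmetric traceless matrix equals $\gamma M$ for some strain rate $\gamma>0$ and some asymmetry $\lambda\in[0,3]$. There are two compressive directions if $\lambda<1$, and only one if $\lambda\ge1$. The vorticity $\omega^\gamma=\nabla\times u^\gamma$ satisfies
\begin{equation}\label{eq:phys}
 \partial_t\omega^\gamma=\Delta\omega^\gamma-\gamma(Mx\cdot\nabla)\omega^\gamma+\gamma M\omega^\gamma
 +\nabla\times(u^\gamma\times\omega^\gamma),\qquad \omega^\gamma(0)=\xi,
\end{equation}
with $u^\gamma=\BS[\omega^\gamma]$ and
\[
 \BS[\omega](x)=-\frac1{4\pi}\int_{\R^3}\frac{(x-y)\times\omega(y)}{|x-y|^3}\,dy .
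\]
In the units of the strain, the unknown is
\begin{equation}\label{eq:scale}
 \omega(x,t)=\gamma^{-1}\omega^\gamma(\gamma^{-1/2}x,\gamma^{-1}t),
\end{equation}
and it solves
\begin{equation}\label{eq:main}
 \partial_t\omega=L\omega+\nabla\times(u\times\omega),\qquad u=\BS[\omega],\qquad
 L=\Delta-Mx\cdot\nabla+M .
\end{equation}

As in \cite{GM,JT}, we impose decay in the horizontal variables and none along the axis. Set
\[
 \Psi(x_h)=(1+|x_1|)^{-4}(1+|x_2|)^{-4},\qquad
 \norm f=\operatorname*{ess\,sup}\frac{|f|}{\Psi}.
\]
Let $X$ be the space of scalar functions on $\R^2$, and $\X$ the space of vector fields on $\R^3$, for which this norm is finite. Let $\Y\subset\X$ be the subspace of divergence-free fields. For $\omega\in\Y$ the \emph{circulation}
\[
 \alpha=\int_{\R^2}\omega_3(x_h,z)\,dx_h
\]
does not depend on $z$, and it is unchanged by \eqref{eq:scale}. We write $\Y_0$ for the fields of zero circulation. A \emph{solution} always means a mild solution that is bounded in $\X$ on compact time intervals. Such solutions are unique, conserve $\alpha$, and are smooth for $t>0$; see Section~\ref{sec:local}.

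A planar field $\omega=f(x_h,t)e_3$ solves \eqref{eq:main} if and only if
\begin{equation}\label{eq:planar}
 \partial_tf+\diver(v[f]f)=\Delta f+\diver(Ax_hf),\qquad A=\operatorname{diag}(a_1,a_2),
\end{equation}
where $v[f]$ is given by the two-dimensional Biot--Savart law. Burgers vortices are the equilibria of \eqref{eq:planar}. The linearization at an equilibrium $\bar f$ is
\begin{equation}\label{eq:planarlin}
 \partial_tw+\diver\bigl(v[\bar f]w+v[w]\bar f\bigr)=\Delta w+\diver(Ax_hw).
\end{equation}
We call a solution \emph{ancient} if it is defined and bounded in norm on $(-\infty,0]$.

\begin{definition}\label{def:P}
A pair $(\lambda,\alpha)\in[0,1)\times\R$ belongs to $\cP$ if the following two conditions hold.
\begin{itemize}
\item[(P1)] Equation \eqref{eq:planar} has exactly one ancient solution with circulation $\alpha$. By invariance under time translations it is an equilibrium, which we denote by $\bar f$.
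\item[(P2)] Equation \eqref{eq:planarlin} has no nonzero ancient solution with zero integral.
\end{itemize}
We then write $\overline\Omega=\bar fe_3$.
\end{definition}

These conditions involve the planar problem only. They express global attraction and linear stability of $\bar f$. For $\lambda=0$ the equilibrium is $\bar f=\alpha G$, with $G=(4\pi)^{-1}e^{-|x_h|^2/4}$. Our main result is the following.

\begin{theorem}[Formation from large data]\label{thm:main}
The set $\cP$ is open in $[0,1)\times\R$. It contains $(0,\alpha)$ for every $\alpha\in\R$, and $(\lambda,0)$ for every $\lambda\in[0,1)$.

Let $(\lambda,\alpha)\in\cP$. There is $\mu>0$, and for every $R>0$ there are $\gamma_0$ and $C$, with the following property. If $\xi\in\Y$ has circulation $\alpha$, $\norm\xi\le R$ and $\gamma\ge\gamma_0$, then \eqref{eq:phys} has a unique global solution. With
\[
 T=\frac{\log\gamma}{1-\lambda},
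\]
the rescaled vorticity \eqref{eq:scale} satisfies
\begin{align}
 \norm{\omega(t)}_{L^\infty}&\le Ce^{-a_2(T-t)},&&0\le t\le T,\label{eq:before}\\
 \norm{\omega(t)-\overline\Omega}&\le Ce^{-\mu(t-T)},&&t\ge T.\label{eq:after}
\end{align}
\end{theorem}

The second result covers the remaining strains.

\begin{theorem}[Global regularity for every strain]\label{thm:all}
\emph{(i)} Let $\lambda\in[1,3]$. There is $C>0$ such that, if $\xi\in\Y$, $\norm\xi\le R$ and $\gamma\ge C(1+R)^8$, then the solution of \eqref{eq:phys} is global and
\[
 \norm{\omega(t)}_{L^\infty}\le CR(\gamma+t)^{-1/2},\qquad t\ge0 .
\]
\emph{(ii)} Let $\lambda\in[0,3]$ be arbitrary and $\xi\in\Y_0$, for instance any bounded, compactly supported, divergence-free field. For all sufficiently large $\gamma$ the solution of \eqref{eq:phys} is global, and its vorticity tends to zero uniformly as $t\to\infty$.
\end{theorem}

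\begin{remark}
No symmetry and no axial regularity is assumed. The field $\xi$ may contain any number of knotted or counter-rotating tubes. Moreover, $R$ measures a Reynolds number, which is not reduced by increasing $\gamma$. Indeed, for $\lambda=0$ and planar $\xi$, the solution is the Lundgren transform of the planar Navier--Stokes flow starting from $\xi$, whatever the value of $\gamma$. Smallness of $\alpha$, where it is required, restricts only the net circulation.

If $\alpha\neq0$, estimates \eqref{eq:before} and \eqref{eq:after} show that the vortex appears at time $T+O(1)$ and not earlier. Together with Theorem~\ref{thm:all}(i), they show that a strong strain produces a tube when it has two compressive directions, and does not when it has one.
\end{remark}

\begin{remark}Theorem~\ref{thm:main} is global in the data, but it does not give global stability at a fixed strain rate, which we leave open. The threshold $\gamma_0$ comes from a compactness argument and is not explicit. The range of $\lambda$ that we verify depends on $\alpha$. Any further planar result establishing (P1) and (P2) transfers to three dimensions through the theorem.
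\end{remark}

The proof has four steps.

\medskip
\noindent\textbf{Step 1: Compression.}
In the variables \eqref{eq:scale}, the initial vorticity is spread over a horizontal distance $\sqrt\gamma$. We measure it in weights whose two widths follow the linear flow. In these norms the nonlinearity has a coefficient that is integrable up to a bounded time before $T$. Meanwhile the stretching makes the axial derivative and the horizontal components exponentially small. For $\lambda\ge1$ this stage never ends. The borderline case $\lambda=1$ requires a cancellation due to parity.

\medskip
\noindent\textbf{Step 2: The planar dynamics.}
We bound planar solutions uniformly in time, and we show that their ancient limits have a constant sign. This identifies the attractor when $\lambda\alpha=0$. A compactness argument then shows that $\cP$ is open.

\medskip
\noindent\textbf{Step 3: The nonlinear stage.}
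Near time $T$ the flow is far from equilibrium and the nonlinearity is not small. We prove that each cross-section, transported by the strain, follows its own solution of \eqref{eq:planar}. All these planar solutions approach the same vortex, because they have the same circulation.

\medskip
\noindent\textbf{Step 4: Convergence.}
We deduce three-dimensional local stability in $\X$ from (P2). This step uses the damping of high axial derivatives found in \cite{GM}, and the stream function for the horizontal vorticity as in \cite{JT}.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:prelim} contains the weighted estimates and the local theory. Section~\ref{sec:compress} treats the compression stage and proves Theorem~\ref{thm:all}(i). Section~\ref{sec:planar} is devoted to the planar equation. Section~\ref{sec:conv} carries out Steps 3 and 4 and completes the proofs.

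\section{The strain semigroup in moving weights}\label{sec:prelim}

This section collects the linear estimates and two compactness properties. Throughout, $k(t)=1+t^{-1/2}$. Constants may depend on $\lambda$. When $\lambda<1$, they are uniform for $\lambda$ in compact subsets of $[0,1)$.

\subsection{Kernel estimates}
Let $g_\sigma$ be the centred Gaussian density on $\R$ with variance $\sigma^2$. Put
\[
 \sigma_j(t)^2=2\int_0^te^{-2a_js}\,ds\quad(j=1,2),\qquad \sigma_3(t)^2=1-e^{-2t}.
\]
Define operators acting on the variables $x_j$ and $z$ by
\[
 P^j_tf(x_j)=\int g_{\sigma_j(t)}(x_j-e^{-a_jt}y)f(y)\,dy,\qquad
 P^3_tf(z)=\int g_{\sigma_3(t)}(e^{-t}z-y)f(y)\,dy .
\]
Then $P_t=P_t^1P_t^2$ is the semigroup generated by the right-hand side of \eqref{eq:planar}, and
\begin{equation}\label{eq:semigroup}
 (e^{tL}f)_j=e^{-(1+a_j)t}P_tP_t^3f_j\quad(j=1,2),\qquad (e^{tL}f)_3=P_tP^3_tf_3 .
\end{equation}

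Let $\psi_\ell(s)=\ell^{-1}(1+|s|/\ell)^{-4}$. Given initial widths $1\le\ell_1\le\ell_2$, we set
\[
 \ell_j(t)^2=\ell_j^2e^{-2a_jt}+\sigma_j(t)^2,\qquad
 \norm f_{[t]}=\operatorname*{ess\,sup}\frac{|f(x)|}{\psi_{\ell_1(t)}(x_1)\,\psi_{\ell_2(t)}(x_2)} .
\]
We have $2^{-1/2}\le\ell_1(t)\le\ell_2(t)$ and
\begin{equation}\label{eq:cocycle}
 \ell_j(t)^2=\ell_j(s)^2e^{-2a_j(t-s)}+\sigma_j(t-s)^2,\qquad 0\le s\le t .
\end{equation}
Two choices of the widths are of particular interest. If $\ell_1=\ell_2=\sqrt\gamma$, the rescaled initial vorticity satisfies
\begin{equation}\label{eq:data}
 \norm{\omega(0)}_{[0]}=\norm\xi .
\end{equation}
If $\lambda<1$ and $\ell_1=\ell_2=1$, the norms $\norm\cdot_{[t]}$ are equivalent to $\norm\cdot$, uniformly in $t$. All estimates below therefore also hold in the fixed norm when $\lambda<1$.

\begin{lemma}\label{lem:linear}
Let $0\le s<t$ and $\tau=t-s$. With a constant independent of the widths,
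\[
 \norm{(e^{\tau L}f)_3}_{[t]}\le C\norm{f_3}_{[s]},\qquad
 \norm{(e^{\tau L}f)_h}_{[t]}\le Ce^{-(1+a_2)\tau}\norm{f_h}_{[s]} .
\]
If $f$ is replaced by $\partial_jf$ on the left, the right-hand sides are multiplied by
\[
 \kappa_j(\tau)=e^{-a_j\tau}/\sigma_j(\tau)\quad(j=1,2),\qquad \kappa_3(\tau)=1/\sigma_3(\tau).
\]
In all cases $\kappa_j\le Ck$. If $a_j>0$, then $\kappa_j(\tau)\le Ce^{-a_j\tau}k(\tau)$.
\end{lemma}

\begin{proof}
The convolution $\psi_a*\psi_b$ is at most $C/\max(a,b)$. Splitting the integral according to which argument exceeds $|x|/2$, we see that it is also at most $C(a^3+b^3)|x|^{-4}$. Hence $\psi_a*\psi_b\le C\psi_{a+b}$. Since $g_\sigma\le C\psi_\sigma$,
\[
 \int g_\sigma(x-cy)\psi_\ell(y)\,dy=(g_\sigma*\psi_{c\ell})(x)\le C\psi_{c\ell+\sigma}(x).
\]
Weights with comparable widths are comparable. Thus \eqref{eq:cocycle} gives $P^j_\tau\psi_{\ell_j(s)}\le C\psi_{\ell_j(t)}$. The operator $P^3_\tau$ is an average, so the first assertion follows from \eqref{eq:semigroup}. For derivatives, integrate by parts and use $|g_\sigma'|\le C\sigma^{-1}g_{2\sigma}$.
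\end{proof}

\begin{lemma}\label{lem:decay}
Let $a_j>0$. If $|f|\le\psi_1$ and $\int_\R f=0$, then
\begin{equation}\label{eq:meanzero}
 |P^j_tf|\le Ce^{-a_jt}\psi_1 .
\end{equation}
If $\lambda<1$, let $G_\lambda=g_{\sigma_1(\infty)}\otimes g_{\sigma_2(\infty)}$. For $f\in X$ with integral $\alpha$, for $\eta\in\Y_0$ and for $F\in\X$,
\begin{equation}\label{eq:decay}
\begin{gathered}
 \norm{P_tf-\alpha G_\lambda}\le Ce^{-a_2t}\norm f,\qquad
 \norm{e^{tL}\eta}\le Ce^{-a_2t}\norm\eta,\\
 \norm{e^{tL}\nabla\times F}\le Ce^{-a_2t}k(t)\norm F .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:meanzero} we may assume $t\ge1$, so that $\sigma=\sigma_j(t)$ is bounded above and below. With $c=e^{-a_jt}$,
\[
 P_t^jf(x)=\int\bigl[g_\sigma(x-cy)-g_\sigma(x)\bigr]f(y)\,dy .
\]
For $|cy|\le1$ the bracket is at most $Cc|y|\psi_1(x)$ in absolute value. For $|cy|>1$, the substitution $y'=cy$ gives $\psi_1(y)\,dy\le Cc^3\psi_1(y')\,dy'$, so this region contributes at most $Cc^3\psi_1(x)$. This proves \eqref{eq:meanzero}.

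Let $\Pi^jf=g_{\sigma_j(\infty)}\int f\,dx_j$, which is invariant under $P^j_t$. The first bound in \eqref{eq:decay} follows from \eqref{eq:meanzero} and
\[
 P_t-\Pi^1\Pi^2=(P^1_t-\Pi^1)P^2_t+\Pi^1(P^2_t-\Pi^2).
\]
The second follows by applying the first to each slice of $\eta_3$, and Lemma~\ref{lem:linear} to $\eta_h$. The third follows from Lemma~\ref{lem:linear}, since $(\nabla\times F)_3$ contains only horizontal derivatives.
\end{proof}

\subsection{The velocity and the local theory}\label{sec:local}

\begin{lemma}\label{lem:BS}
Let $\varrho(t)=\ell_2(t)^{-3/4}$. For every $\omega\in\X$,
\begin{gather}
 \norm{\BS[\omega]}_{L^\infty}\le C\varrho(t)\norm\omega_{[t]},\label{eq:BS1}\\
 |\BS[\omega](x)|\le\frac{C\norm\omega}{1+|x_h|},\qquad
 \norm{\BS[\omega]}_{L^\infty}\le C\norm\omega_{L^\infty}^{1/4}\norm\omega^{3/4}.\label{eq:BS2}
\end{gather}
Suppose that $\norm\omega\le K$ and $\norm{\omega_h}+\norm{\partial_z\omega}\le d$, and let $f=\omega_3(\cdot,0)$. Then
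\begin{equation}\label{eq:BS3}
 \norm{\BS[\omega]_h(\cdot,0)-v[f]}_{L^\infty}\le C\bigl(d+\sqrt{Kd}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
If $|\omega(y)|\le\phi(y_h)$, integration in $y_3$ gives
\[
 |\BS[\omega](x)|\le C\int_{\R^2}\frac{\phi(y_h)}{|x_h-y_h|}\,dy_h .
\]
For \eqref{eq:BS1}, use $|x_h-y_h|\ge|x_1-y_1|^{1/4}|x_2-y_2|^{3/4}$, the bound $\int\psi_\ell(y)|x-y|^{-\theta}dy\le C\ell^{-\theta}$ for $0<\theta<1$, and $\ell_1(t)\ge2^{-1/2}$. For \eqref{eq:BS2}, take $\phi=\norm\omega\Psi$ and $\phi=\norm\omega_{L^\infty}^{1/4}(\norm\omega\Psi)^{3/4}$, and note that $\Psi\le(1+|x_h|)^{-4}$.

Finally, $\BS[fe_3]=(v[f],0)$, and
\[
 |\omega(y)-f(y_h)e_3|\le\Psi(y_h)\bigl(d+(2Kd|y_3|)^{1/2}\bigr).
\]
Since $\int|y_3|^{1/2}(r^2+y_3^2)^{-1}dy_3=Cr^{-1/2}$, we obtain \eqref{eq:BS3}.
\end{proof}

The mild form of \eqref{eq:main} is
\begin{equation}\label{eq:mild}
 \omega(t)=e^{tL}\omega(0)+\sum_{j=1}^3\int_0^te^{(t-s)L}\partial_j(\omega_ju-u_j\omega)(s)\,ds .
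\end{equation}
By Lemmas~\ref{lem:linear} and~\ref{lem:BS},
\begin{equation}\label{eq:duhamel}
 \norm{\omega(t)}_{[t]}\le C_0\norm{\omega(0)}_{[0]}+C\int_0^tk(t-s)\varrho(s)\norm{\omega(s)}_{[s]}^2\,ds ,
\end{equation}
with $C_0\ge1$, and the corresponding bilinear estimate holds for differences. The contraction principle gives local existence and uniqueness. If $\norm{\omega(t_*)}_{[t_*]}\le K$, the solution continues with norm at most $C_*K$, where $C_*=2C_0$, for a time that depends only on $K$. We shall use this in the following form.

\medskip
\noindent\emph{Continuation principle.} Let $\norm{\omega(0)}_{[0]}\le K$. Suppose that for each $t_*\le\tau$, the bound $\sup_{[0,t_*]}\norm{\omega(t)}_{[t]}\le C_*K$ implies the same bound with $K$ in place of $C_*K$. Then the solution exists on $[0,\tau]$, with norm at most $K$.
\medskip

The Picard iterates are divergence free. Their circulation is constant, because the third component of the nonlinearity is a horizontal divergence. Smoothness for $t>0$ follows by the usual differentiation of \eqref{eq:mild}. We use the Gronwall lemma with kernel $k$ \cite[Lemma~7.1.1]{He} without further comment.

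Let $\tau_bf(x)=f(x_h,z+b)$. Equation \eqref{eq:main} has the symmetry
\begin{equation}\label{eq:sym}
 \omega(t)\longmapsto\tau_{be^t}\,\omega(t),\qquad b\in\R,
\end{equation}
and so does its linearization at any planar solution. Integrating $\partial_z\tau_b f$ in $b$, we get from Lemma~\ref{lem:linear}
\begin{equation}\label{eq:transl}
 \norm{e^{tL}(\tau_bf-f)}_{[t]}\le C|b|\,k(t)\norm f_{[0]} .
\end{equation}

\subsection{Compactness}
Consider the equation
\begin{equation}\label{eq:general}
 \partial_t\eta=L\eta+\nabla\times\bigl(\BS[\Omega]\times\eta+\BS[\eta]\times\Omega'\bigr).
\end{equation}
It includes \eqref{eq:main}, its linearizations, the equation for the difference of two solutions, and their planar versions.

\begin{lemma}\label{lem:compact}
Let $\lambda_n\to\lambda<1$. Let $\eta_n\in\Y$ solve \eqref{eq:general} on $[-n,0]$ with asymmetry $\lambda_n$ and coefficients $\Omega_n,\Omega_n'$. Assume that $\eta_n,\Omega_n,\Omega'_n$ are bounded in $\X$, uniformly in $n$ and $t$.

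\emph{(i)} A subsequence of $\eta_n$ converges locally uniformly on $\R^3\times(-\infty,0]$. If $\Omega_n$ and $\Omega'_n$ also converge pointwise, the limit is an ancient solution of the limiting equation.

\emph{(ii)} If $\eta_n\in\Y_0$ and $\norm{\eta_n(t)}_{L^\infty}\to0$ for every $t<0$, then $\norm{\eta_n(0)}\to0$.
\end{lemma}

\begin{proof}
On compact sets, $(\partial_t-\Delta)\eta_n$ is the sum of a bounded function and the divergence of a bounded function. Interior estimates for the heat equation give equicontinuity. We pass to the limit in the Biot--Savart integral and in the mild formula by dominated convergence. This proves (i).

For (ii), let $F_n$ be the expression under the curl in \eqref{eq:general}. We treat the regions $|x_h|\ge\rho$ and $|x_h|\le\rho$ separately. By \eqref{eq:BS2},
\[
 \norm{F_n(t)}\le C\rho^{-1}+C_\rho\norm{\eta_n(t)}_{L^\infty}+C\norm{\eta_n(t)}_{L^\infty}^{1/4}
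\]
for every $\rho\ge1$. Thus $\norm{F_n(t)}\to0$ boundedly, for each $t<0$. Fix $0<a<a_2$. For large $n$, \eqref{eq:decay} yields
\[
 \norm{\eta_n(0)}\le Ce^{-an}+C\int_{-n}^0e^{as}k(-s)\norm{F_n(s)}\,ds\longrightarrow0 .\qedhere
\]
\end{proof}

For planar fields the convergence in (i) is uniform in $x_h$ and holds in $L^1(\R^2)$, because of the weight $\Psi$.

\section{The compression stage}\label{sec:compress}

In this section $\omega$ solves \eqref{eq:main}, with $\omega(0)\in\Y$ and $\norm{\omega(0)}_{[0]}\le R$. The widths $1\le\ell_1\le\ell_2$ are arbitrary.

\subsection{Two compressive directions}
We measure the distance from planar flows by
\[
 d(\omega)=\norm{\omega_h}+\norm{\partial_z\omega}.
\]

\begin{proposition}\label{prop:compress}
Let $\lambda<1$ and $T=a_2^{-1}\log\ell_2$. There are $\tau_R$ and $K$, depending only on $R$ and $\lambda$, with the following property. If $t_1:=T-\tau_R\ge1$, the solution exists on $[0,t_1]$, and there
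\begin{equation}\label{eq:stage1}
 \norm{\omega(t)}_{[t]}\le CR,\qquad
 \norm{\omega_h(t)}_{[t]}+\norm{\partial_z\omega(t)}_{[t]}\le CR\,k(t)e^{-t}.
\end{equation}
In particular, $\norm{\omega(t_1)}\le K$ and $d(\omega(t_1))\le Ke^{-t_1}$.
\end{proposition}

\begin{proof}
Since $\ell_2(s)\ge e^{a_2(T-s)}$, we have for $t\le t_1$
\begin{equation}\label{eq:small}
 \int_0^tk(t-s)k(s)\varrho(s)\,ds\le Ce^{-3a_2\tau_R/4}=:\theta .
\end{equation}
We choose $\tau_R$ so large that $R\theta$ is small. Since $k\ge1$, estimate \eqref{eq:duhamel} and the continuation principle with $2C_0R$ give the first bound in \eqref{eq:stage1}.

By \eqref{eq:sym}, $\tau_{be^t}\omega(t)$ is a solution obeying the same bound. Let
\[
 N_b=\sup_{0<t\le t_1}k(t)^{-1}\norm{\tau_{be^t}\omega(t)-\omega(t)}_{[t]}<\infty .
\]
We subtract the two mild formulas and use \eqref{eq:transl} and \eqref{eq:small}. This gives $N_b\le CR|b|+CR\theta N_b$, hence $N_b\le CR|b|$. Letting $b\to0$, we obtain the bound on $\partial_z\omega$.

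The horizontal part of the nonlinearity is
\begin{equation}\label{eq:horizontal}
 \sum_{j=1}^2\partial_j(\omega_ju_h-u_j\omega_h)+\partial_z(\omega_3u_h-u_3\omega_h).
\end{equation}
Each product in the sum contains a horizontal component of $\omega$. In the last term we differentiate the products, using $\partial_zu=\BS[\partial_z\omega]$. Since $1+a_2\ge1$, Lemma~\ref{lem:linear} gives
\[
 e^t\norm{\omega_h(t)}_{[t]}\le CR+CR\int_0^tk(t-s)\varrho(s)\,e^s\bigl(\norm{\omega_h(s)}_{[s]}+\norm{\partial_z\omega(s)}_{[s]}\bigr)ds .
\]
Thus $N=\sup_{t\le t_1}e^t\norm{\omega_h(t)}_{[t]}$ satisfies $N\le CR+CR\theta(N+R)$, and $N\le CR$.

The last assertion follows because $\ell_1(t_1)^2\le\ell_2(t_1)^2\le e^{2a_2\tau_R}+1/a_2$.
\end{proof}

\subsection{One compressive direction}

\begin{proposition}\label{prop:sheet}
Let $\lambda\in[1,3]$. There is $C$ such that, if $\ell_2\ge C(1+R)^4$, the solution is global and $\norm{\omega(t)}_{[t]}\le CR$ for all $t\ge0$.
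\end{proposition}

\begin{proof}
If $\lambda>1$, then $\varrho(s)\le\ell_2^{-3/4}e^{-3|a_2|s/4}$. Hence $\int_0^tk(t-s)\varrho(s)\,ds\le C\ell_2^{-3/4}$ for all $t$, and \eqref{eq:duhamel} suffices.

Let $\lambda=1$, so that $a_1=1$, $a_2=0$ and $\ell_2(t)^2=\ell_2^2+2t$. Up to time $t_0=\log\ell_1$, the same integral is at most $C\ell_2^{-3/4}(1+\log\ell_2)$, and \eqref{eq:duhamel} again suffices. At that time $\ell_1(t_0)$ is comparable to $1$ and $\ell_2(t_0)$ to $\ell_2$. Restarting at $t_0$, we may assume $\ell_1=1$. Then $\ell_1(t)\equiv1$.

Now $\varrho$ is not integrable, and we need a cancellation. Write $\omega_3=\omega_3^{\rm e}+\omega_3^{\rm o}$ for the parts that are even and odd in $x_1$, and put
\[
 \omega^{\rm s}=(0,0,\omega_3^{\rm e}),\qquad \omega^{\rm f}=(\omega_1,\omega_2,\omega_3^{\rm o}),\qquad
 E=\sup_{0\le t\le t_*}\norm{\omega(t)}_{[t]} .
\]
Every term of the mild formula for $\omega^{\rm f}$ has a factor $e^{-(t-s)}$. For the horizontal components it comes from Lemma~\ref{lem:linear}. For $\omega_3^{\rm o}$ it comes from $\kappa_1$, or from \eqref{eq:meanzero} in the variable $x_1$. Since $\varrho(s)\le C(1+t-s)^{3/8}\varrho(t)$, we get
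\begin{equation}\label{eq:fast}
 \norm{\omega^{\rm f}(t)}_{[t]}\le CRe^{-t}+C\varrho(t)E^2 .
\end{equation}

The third component of the nonlinearity is
\[
 \partial_1(\omega_1u_3-u_1\omega_3)+\partial_2(\omega_2u_3-u_2\omega_3).
\]
Because $\kappa_1$ is integrable, the first term contributes at most $C\ell_2^{-3/4}E^2$. In the second, the only product without a factor $\omega^{\rm f}$ is $\BS[\omega^{\rm s}]_2\,\omega_3^{\rm e}$. The function $\BS[\omega^{\rm s}]_2$ is the convolution of $\omega_3^{\rm e}$ with $x_1/(4\pi|x|^3)$, so it is odd in $x_1$. This product is therefore odd and does not affect $\omega_3^{\rm e}$.

By \eqref{eq:fast} and $\kappa_2(\tau)=(2\tau)^{-1/2}$, the other products contribute at most
\[
 CE\int_0^t(t-s)^{-1/2}\varrho(s)\bigl(Re^{-s}+\varrho(s)E^2\bigr)ds
 \le C\ell_2^{-3/4}RE+C\ell_2^{-1/2}E^3 .
\]
Here we used $\int_0^t(t-s)^{-1/2}(\ell_2^2+2s)^{-3/4}ds\le C\ell_2^{-1/2}$, which follows by scaling. Altogether,
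\[
 E\le CR+C\ell_2^{-3/4}(E^2+RE)+C\ell_2^{-1/2}E^3 ,
\]
with constants independent of $t_*$. The continuation principle completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}\emph{(i)}]
Take $\ell_1=\ell_2=\sqrt\gamma$ and use \eqref{eq:data}. Since $\ell_2(t)^2\ge\gamma+2t$ and $\norm\omega_{L^\infty}\le C\ell_2(t)^{-1}\norm\omega_{[t]}$, the claim follows from Proposition~\ref{prop:sheet}.
\end{proof}

\section{The planar dynamics}\label{sec:planar}

From now on $\lambda<1$. This section gives uniform bounds for \eqref{eq:planar} and describes the set $\cP$.

\subsection{Uniform bounds and ancient solutions}

\begin{lemma}\label{lem:planar}
\emph{(i)} If $\norm{f(0)}\le K$, the solution of \eqref{eq:planar} is global, and $\norm{f(t)}\le K_1$ for all $t\ge0$. The constant $K_1\ge K$ depends only on $K$ and $\lambda$.

\emph{(ii)} An ancient solution with circulation $\alpha$ does not change sign. Its norm is bounded by a constant that is locally uniform in $(\lambda,\alpha)\in[0,1)\times\R$.
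\end{lemma}

\begin{proof}
(i) Write $v=v[f]$. The function $|f|$ is a subsolution of the linear equation with drift $v-Ax_h$, so $\norm{f(t)}_{L^1}$ is nonincreasing. Set $f(x_h,t)=e^tw(e^{t/2}x_h,e^t-1)$. Since $A-\frac12I$ is traceless, $w$ solves a heat equation with a divergence-free drift. The maximum principle and Nash's estimate \cite{Na} (see also \cite{CL}), whose constant does not depend on such a drift, give
\begin{equation}\label{eq:nash}
 \norm{f(t)}_{L^\infty}\le\min\Bigl(e^t\norm{f(0)}_{L^\infty},\ \frac{C\norm{f(0)}_{L^1}}{1-e^{-t}}\Bigr).
\end{equation}
Hence $\norm v_{L^\infty}\le C(\norm f_{L^1}\norm f_{L^\infty})^{1/2}\le B$, with $B$ depending only on $K$. The moment $m=\int(1+|x_h|^2)^{1/2}|f|\,dx_h$ satisfies
\begin{equation}\label{eq:moment}
 m'\le(3+B)\norm f_{L^1}-a_2m ,
\end{equation}
so it is bounded too. Splitting the Biot--Savart integral at $|y_h|=|x_h|/2$, we find
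\[
 |v(x_h)|\le\frac{C\norm f_{L^1}}{|x_h|}+C\Bigl(\frac{m\norm f_{L^\infty}}{|x_h|}\Bigr)^{1/2}.
\]
Thus $\norm{vf}\le C\rho^{-1/2}\norm f+C_\rho$ for all $\rho\ge1$, with constants depending only on the bounds just obtained. By Lemma~\ref{lem:linear},
\begin{equation}\label{eq:planarbound}
 \norm{f(t)}\le\norm{P_tf(0)}+C\int_0^te^{-a_2(t-s)}k(t-s)\bigl(\rho^{-1/2}\norm{f(s)}+C_\rho\bigr)ds .
\end{equation}
For $\rho$ large, the term containing $\norm{f(s)}$ is absorbed. This proves (i).

(ii) The argument for the sign is that of \cite{GW05}. Let $m_-=\lim_{t\to-\infty}\norm{f(t)}_{L^1}$. By Lemma~\ref{lem:compact}(i), a subsequence of the translates $f(\cdot-n)$ converges to an ancient solution $g$ with $\norm{g(t)}_{L^1}\equiv m_-$.

Suppose that $g(s)$ changes sign for some $s<0$. Evolve its positive and negative parts by the linear equation with drift $v[g]-Ax_h$. Both keep their mass and become strictly positive. Hence $\norm{g(t)}_{L^1}<\norm{g(s)}_{L^1}$ for $t>s$, a contradiction. Therefore $m_-=|\alpha|$. Since $|\alpha|\le\norm{f(t)}_{L^1}\le m_-$, the function $f$ does not change sign.

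Now apply \eqref{eq:nash}, \eqref{eq:moment} and \eqref{eq:planarbound} from an initial time tending to $-\infty$. By \eqref{eq:decay}, the first term in \eqref{eq:planarbound} tends to $|\alpha|\norm{G_\lambda}$. All resulting bounds depend only on $\alpha$ and $\lambda$, locally uniformly.
\end{proof}

By Lemmas~\ref{lem:planar}(i) and~\ref{lem:compact}(i), ancient solutions exist for every $(\lambda,\alpha)$. Condition (P1) is thus a uniqueness statement.

\begin{proposition}\label{prop:attract}
Assume \emph{(P1)}. For all $K,\delta>0$ there is $\tau_0$ such that every solution of \eqref{eq:planar} with circulation $\alpha$ and $\norm{f(0)}\le K$ satisfies $\norm{f(t)-\bar f}\le\delta$ for $t\ge\tau_0$.
\end{proposition}

\begin{proof}
Otherwise there are such solutions $f_n$ and times $t_n\ge n$ with $\norm{f_n(t_n)-\bar f}>\delta$. Along a subsequence, $f_n(t_n+\cdot)$ converges to an ancient solution, uniformly in $x_h$. By (P1) the limit is $\bar f$. Lemma~\ref{lem:compact}(ii), applied to the difference, gives $\norm{f_n(t_n)-\bar f}\to0$. This is a contradiction.
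\end{proof}

\subsection{The admissible parameters}
We use two results of Gallay and Wayne \cite{GW05} for $\lambda=0$; see also \cite[Section~2]{GMreview}. Let $L^2(m)$ be the $L^2$ space with weight $(1+|x_h|^2)^m$. Note that $X\subset L^2(m)$ for $m<7/2$.
\begin{itemize}
\item[(a)] For a positive solution in $L^2(m)$, $m>3$, with circulation $\alpha$, the relative entropy $H=\int f\log(f/\alpha G)\,dx_h$ satisfies $H(t)\le e^{-(t-s)}H(s)$ for $s\le t$.
\item[(b)] For $\alpha\in\R$ and $m>2$, solutions of \eqref{eq:planarlin} with $\bar f=\alpha G$ and zero integral satisfy $\norm{w(t)}_{L^2(m)}\le Ce^{-(t-s)/2}\norm{w(s)}_{L^2(m)}$.
\end{itemize}

\begin{proposition}\label{prop:P}
The set $\cP$ contains all pairs with $\lambda\alpha=0$, and it is open in $[0,1)\times\R$.
\end{proposition}

\begin{proof}
If $\alpha=0$, ancient solutions vanish by Lemma~\ref{lem:planar}(ii), and (P2) follows from \eqref{eq:decay}. Let $\lambda=0$ and $\alpha>0$. An ancient solution is positive and has bounded entropy. By (a), $H=0$, so $f=\alpha G$. The case $\alpha<0$ follows from the symmetry $f(x_1,x_2)\mapsto-f(-x_1,x_2)$. Property (P2) follows from (b).

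Suppose now that $(\lambda_n,\alpha_n)\notin\cP$ converges to $(\lambda,\alpha)\in\cP$. For each $n$ there are ancient solutions $f_n,\tilde f_n$ with circulation $\alpha_n$, and a nonzero ancient solution $w_n$ with zero integral of
\[
 \partial_tw_n+\diver\bigl(v[f_n]w_n+v[w_n]\tilde f_n\bigr)=\Delta w_n+\diver(A_nx_hw_n).
\]
Indeed, if (P1) fails we take $w_n=f_n-\tilde f_n$. If (P1) holds and (P2) fails, we take $f_n=\tilde f_n$. After a normalization and a translation in time,
\[
 \sup_{t\le0}\norm{w_n(t)}\le1,\qquad \norm{w_n(0)}\ge\tfrac12 .
\]
The functions $f_n,\tilde f_n$ are uniformly bounded by Lemma~\ref{lem:planar}(ii). By Lemma~\ref{lem:compact}(i) and (P1), they converge to $\bar f$ along a subsequence. Along a further subsequence, $w_n$ converges to an ancient solution of \eqref{eq:planarlin} with zero integral, which vanishes by (P2). Lemma~\ref{lem:compact}(ii) gives $\norm{w_n(0)}\to0$, a contradiction.
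\end{proof}

\section{Three-dimensional convergence}\label{sec:conv}

We first compare nearly planar solutions of any size with planar ones. We then prove local stability and combine the three stages.

\subsection{The nonlinear stage}
The next result holds for every $\lambda<1$ and every circulation.

\begin{proposition}\label{prop:shadow}
For all $K,\tau>0$ and $\delta\in(0,1]$ there is $d_0>0$ with the following property. Let $\omega(0)\in\Y$ satisfy $\norm{\omega(0)}\le K$ and $d(\omega(0))\le d_0$. For $Z\in\R$, let $f_Z$ solve \eqref{eq:planar} with $f_Z(0)=\omega_3(\cdot,Z,0)$. Then the solution of \eqref{eq:main} exists on $[0,\tau]$, and
\begin{equation}\label{eq:shadow}
 \sup_{Z\in\R}\norm{\omega(\cdot,Ze^t,t)-f_Z(t)e_3}\le\delta,\qquad 0\le t\le\tau .
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:planar}, $\norm{f_Z(t)}\le K_1$. Hence \eqref{eq:shadow} implies $\norm{\omega(t)}\le K_1+1$. By the continuation principle, it suffices to prove \eqref{eq:shadow} on an interval $[0,t_*]\subset[0,\tau]$ on which $\norm{\omega(t)}\le C(K_1+1)$. The constants below depend on $K$ and $\tau$, and we assume $d_0\le1$.

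Gronwall's lemma, applied to the difference of the two solutions in \eqref{eq:sym}, gives
\[
 \norm{\tau_{be^t}\omega(t)-\omega(t)}\le C\norm{\tau_b\omega(0)-\omega(0)}\le C|b|d_0 .
\]
Thus $\norm{\partial_z\omega(t)}\le Cd_0$. By \eqref{eq:horizontal},
\[
 \norm{\omega_h(t)}\le Cd_0+C\int_0^tk(t-s)\bigl(\norm{\omega_h(s)}+d_0\bigr)ds .
\]
Consequently $d(\omega(t))\le Cd_0$.

By \eqref{eq:sym} we may take $Z=0$. Let $f(t)=\omega_3(\cdot,0,t)$ and $F=u_3\omega_h-\omega_3u_h$. The third component of \eqref{eq:mild} reads
\[
 \omega_3(t)=P_tP_t^3\omega_3(0)+\int_0^tP_{t-s}P^3_{t-s}\diver_hF(s)\,ds .
\]
Since $\sigma_3\le1$, every $\phi$ satisfies $\norm{(P^3_s\phi)(\cdot,0)-\phi(\cdot,0)}\le\norm{\partial_z\phi}$. We have $\norm{\partial_zF}\le Cd_0$, and \eqref{eq:BS3} gives
\[
 \norm{F(\cdot,0)+v[f]f}\le C\sqrt{d_0}.
\]
Evaluating the formula at $z=0$, we obtain
\[
 \Bigl\lVert f(t)-P_tf(0)+\int_0^tP_{t-s}\diver\bigl(v[f]f\bigr)(s)\,ds\Bigr\rVert\le C\sqrt{d_0}.
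\]
The same expression vanishes for $f_0$. Gronwall's lemma yields $\norm{f(t)-f_0(t)}\le C\sqrt{d_0}$. Together with the bound on $\omega_h$, this proves \eqref{eq:shadow} for small $d_0$.
\end{proof}

\subsection{Local stability}

\begin{proposition}\label{prop:local}
Let $(\lambda,\alpha)\in\cP$. There are $\delta,\mu,C>0$ such that, if $\omega(0)\in\Y$ has circulation $\alpha$ and $\norm{\omega(0)-\overline\Omega}\le\delta$, the solution of \eqref{eq:main} is global and
\[
 \norm{\omega(t)-\overline\Omega}\le Ce^{-\mu t}\norm{\omega(0)-\overline\Omega}.
\]
\end{proposition}

\begin{proof}
Let $S(t)$ be the evolution on $\Y_0$ defined by \eqref{eq:general} with $\Omega=\Omega'=\overline\Omega$. Lemma~\ref{lem:linear}, \eqref{eq:sym}, \eqref{eq:transl} and Gronwall's lemma give, for some $\Gamma$,
\begin{equation}\label{eq:S}
\begin{gathered}
 \norm{S(t)}\le Ce^{\Gamma t},\qquad \tau_{be^t}S(t)=S(t)\tau_b,\\
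 \norm{(\tau_b-I)S(t)}\le C|b|t^{-1/2}\quad(0<t\le1).
\end{gathered}
\end{equation}

\medskip
\noindent\textit{1. Every ancient solution $\eta$ of the linearized equation in $\Y_0$ vanishes.}

Fix an integer $p>\Gamma$. Write $S(1)=S(1/p)^p$ and distribute one difference to each factor. By \eqref{eq:S}, $\norm{(\tau_b-I)^pS(1)}\le C_p|b|^p$. For $s<t\le0$ it follows that
\[
 \norm{(\tau_b-I)^p\eta(t)}=\norm{S(t-s)(\tau_{be^{s-t}}-I)^p\eta(s)}
 \le C_p|b|^pe^{(\Gamma-p)(t-s)}\norm{\eta(s-1)} .
\]
Letting $s\to-\infty$, we see that $\eta$ is a polynomial in $z$. Being bounded, it does not depend on $z$.

The component $\eta_3$ now solves \eqref{eq:planarlin}, so it vanishes by (P2). The horizontal part $h=\eta_h$ is divergence free on $\R^2$ and satisfies
\[
 \partial_th=\Delta h-\beta\cdot\nabla h+h\cdot\nabla\beta,\qquad \beta=v[\bar f]-Ax_h .
\]
Write $h=\nabla^\perp\varphi$. Since $|\nabla\varphi|\le C\Psi$, the oscillation of $\varphi$ is bounded uniformly in time. Because $\diver\beta=-1$,
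\[
 \nabla^\perp(\beta\cdot\nabla\varphi)=\beta\cdot\nabla h-h\cdot\nabla\beta-h .
\]
After adding a function of time to $\varphi$, we therefore have $\partial_t\varphi=\Delta\varphi-\beta\cdot\nabla\varphi-\varphi$. The maximum principle gives $\operatorname{osc}\varphi(t)\le e^{-(t-s)}\operatorname{osc}\varphi(s)$. Letting $s\to-\infty$, we conclude that $h=0$.

\medskip
\noindent\textit{2. There is $\tau>0$ such that $\norm{S(\tau)}\le1/4$.}

Suppose not. Then $e^{t/n}\norm{S(t)}$ is unbounded for every $n$. We can choose a solution $\eta$ and a time $t'$ with
\[
 e^{t'/n}\norm{\eta(t')}>4\sup_{t\le n}e^{t/n}\norm{\eta(t)} .
\]
Let $t_n\le t'$ be a time at which $e^{t/n}\norm{\eta(t)}$ is at least half its supremum over $[0,t']$. Then $t_n>n$, and $\eta_n=\eta(t_n+\cdot)/\norm{\eta(t_n)}$ satisfies
\[
 \norm{\eta_n(0)}=1,\qquad \norm{\eta_n(t)}\le2e\quad(-n\le t\le0).
\]
We claim that $\norm{\eta_n(t)}_{L^\infty}\to0$ for each $t<0$. Otherwise $|\eta_n(x_n,t)|\ge c>0$ along a subsequence, for some points $x_n$. Their horizontal coordinates are bounded because of the weight. By \eqref{eq:sym} we may assume that their axial coordinates vanish. Lemma~\ref{lem:compact}(i) then produces a nonzero ancient solution in $\Y_0$, contrary to part 1. The claim and Lemma~\ref{lem:compact}(ii) give $\norm{\eta_n(0)}\to0$, a contradiction.

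\medskip
\noindent\textit{3. The nonlinear equation.}

Let $\eta=\omega-\overline\Omega\in\Y_0$. If $\norm{\eta(0)}$ is small, Gronwall's lemma and the continuation principle show that the solution exists on $[0,\tau]$, with
\[
 \norm{\eta(t)}\le C\norm{\eta(0)},\qquad \norm{\eta(t)-S(t)\eta(0)}\le C\norm{\eta(0)}^2 .
\]
Hence $\norm{\eta(\tau)}\le\frac12\norm{\eta(0)}$ for small $\delta$. Iteration gives the result, with $\mu=\tau^{-1}\log2$.
\end{proof}

\subsection{Proof of the main theorems}
We prove a statement at unit strain rate that is slightly more general than Theorem~\ref{thm:main}. Only one of the two initial widths has to be large.

\begin{theorem}\label{thm:general}
Let $(\lambda,\alpha)\in\cP$ and $R>0$. There are $\ell_*$ and $C$ with the following property. Let $1\le\ell_1\le\ell_2$ and $\ell_2\ge\ell_*$, and let $\omega(0)\in\Y$ have circulation $\alpha$ and satisfy
\[
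 |\omega(x,0)|\le R\,\psi_{\ell_1}(x_1)\,\psi_{\ell_2}(x_2).
\]
Then the solution of \eqref{eq:main} is global, and \eqref{eq:before} and \eqref{eq:after} hold with $T=a_2^{-1}\log\ell_2$ and with $\mu$ from Proposition~\ref{prop:local}.
\end{theorem}

\begin{proof}
We choose the constants in the following order. Let $\delta\le1$ be given by Proposition~\ref{prop:local}, and $\tau_R,K$ by Proposition~\ref{prop:compress}. Let $\tau\ge\tau_R$ be larger than the time $\tau_0$ of Proposition~\ref{prop:attract} for $K$ and $\delta/2$. Let $d_0$ be given by Proposition~\ref{prop:shadow} for $K$, $\tau$ and $\delta/2$. Finally, take $\ell_*$ so large that $t_1=T-\tau_R\ge1$ and $Ke^{-t_1}\le d_0$.

By Proposition~\ref{prop:compress}, the solution reaches time $t_1$ with $\norm{\omega(t_1)}\le K$ and $d(\omega(t_1))\le d_0$. By Proposition~\ref{prop:shadow}, it continues to $t_2=t_1+\tau$, with norm at most $K_1+1$. Every slice $\omega_3(\cdot,Z,t_1)$ has circulation $\alpha$ and norm at most $K$. Proposition~\ref{prop:attract} and \eqref{eq:shadow} therefore give
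\[
 \norm{\omega(t_2)-\overline\Omega}\le\delta .
\]
Proposition~\ref{prop:local} applies from time $t_2$.

Since $t_1\le T\le t_2$ and $t_2-t_1=\tau$ does not depend on the widths, we obtain \eqref{eq:after}, and also \eqref{eq:before} on $[t_1,T]$. For $t\le t_1$, \eqref{eq:stage1} gives $\norm{\omega(t)}_{L^\infty}\le CR/\ell_2(t)\le CRe^{-a_2(T-t)}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:all}\emph{(ii)}]
The assertions about $\cP$ are Proposition~\ref{prop:P}. For the rest of Theorem~\ref{thm:main}, apply Theorem~\ref{thm:general} with $\ell_1=\ell_2=\sqrt\gamma$, using \eqref{eq:data}. Then $\gamma_0=\ell_*^2$ and $T=\log\gamma/(1-\lambda)$.

Theorem~\ref{thm:all}(ii) follows from part (i) if $\lambda\ge1$. If $\lambda<1$, it follows from Theorem~\ref{thm:main}, since $(\lambda,0)\in\cP$ with $\bar f=0$.
\end{proof}

\begin{remark}
The choice $\ell_1=1$ in Theorem~\ref{thm:general} describes a wide vortex sheet of viscous thickness, with arbitrary three-dimensional structure. For $(\lambda,\alpha)\in\cP$ and $\alpha\ne0$, such a sheet collapses into a single Burgers tube.
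\end{remark}

\begin{remark}[The final rate]
The exponent $\mu$ was obtained by compactness. Jia and Tao \cite[Theorem~1.1]{JT} prove that there is $\lambda_*>0$ such that, for $\lambda\le\lambda_*$ and $m>3$, small perturbations with zero circulation decay like $e^{-a_2t}$ in $BC(\R;L^2(m))$. For $3<m<7/2$, our solutions enter that neighbourhood at time $T+O(1)$. If $(\lambda,\alpha)\in\cP$ and $\lambda\le\lambda_*$, they therefore converge in that norm at the rate $a_2=(1-\lambda)/2$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BMN} A. Babin, A. Mahalov and B. Nicolaenko, \emph{Global regularity of 3D rotating Navier--Stokes equations for resonant domains}, Indiana Univ. Math. J. 48 (1999), 1133--1176.

\bibitem{Bu} J. M. Burgers, \emph{A mathematical model illustrating the theory of turbulence}, Adv. Appl. Mech. 1 (1948), 171--199.

\bibitem{CL} E. A. Carlen and M. Loss, \emph{Optimal smoothing and decay estimates for viscously damped conservation laws, with applications to the 2-D Navier--Stokes equation}, Duke Math. J. 81 (1995), 135--157.

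\bibitem{CDGG} J.-Y. Chemin, B. Desjardins, I. Gallagher and E. Grenier, \emph{Mathematical Geophysics}, Oxford University Press, 2006.

\bibitem{CG} J.-Y. Chemin and I. Gallagher, \emph{Large, global solutions to the Navier--Stokes equations, slowly varying in one direction}, Trans. Amer. Math. Soc. 362 (2010), 2859--2873.

\bibitem{GM} Th. Gallay and Y. Maekawa, \emph{Three-dimensional stability of Burgers vortices}, Comm. Math. Phys. 302 (2011), 477--511.

\bibitem{GMreview} Th. Gallay and Y. Maekawa, \emph{Existence and stability of viscous vortices}, in Handbook of Mathematical Analysis in Mechanics of Viscous Fluids, Springer, 2018; arXiv:1610.08384.

\bibitem{GW05} Th. Gallay and C. E. Wayne, \emph{Global stability of vortex solutions of the two-dimensional Navier--Stokes equation}, Comm. Math. Phys. 255 (2005), 97--129.

\bibitem{GW06} Th. Gallay and C. E. Wayne, \emph{Three-dimensional stability of Burgers vortices: the low Reynolds number case}, Physica D 213 (2006), 164--180.

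\bibitem{GW07} Th. Gallay and C. E. Wayne, \emph{Existence and stability of asymmetric Burgers vortices}, J. Math. Fluid Mech. 9 (2007), 243--261.

\bibitem{GK} Y. Giga and T. Kambe, \emph{Large time behavior of the vorticity of two-dimensional viscous flow and its application to vortex formation}, Comm. Math. Phys. 117 (1988), 549--568.

\bibitem{He} D. Henry, \emph{Geometric Theory of Semilinear Parabolic Equations}, Lecture Notes in Math. 840, Springer, 1981.

\bibitem{JT} J. Jia and T. Tao, \emph{Three-dimensional stability of weakly asymmetric Burgers vortices: a circulation-independent asymmetry threshold and optimal decay}, arXiv preprint, November 2026.

\bibitem{LH} S. Leibovich and P. Holmes, \emph{Global stability of the Burgers vortex}, Phys. Fluids 24 (1981), 548--549.

\bibitem{LC} S. J. Lin and G. M. Corcos, \emph{The mixing layer: deterministic models of a turbulent flow. Part 3. The effect of plane strain on the dynamics of streamwise vortices}, J. Fluid Mech. 141 (1984), 139--178.

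\bibitem{Lu} T. S. Lundgren, \emph{Strained spiral vortex model for turbulent fine structure}, Phys. Fluids 25 (1982), 2193--2203.

\bibitem{Ma} Y. Maekawa, \emph{Existence of asymmetric Burgers vortices and their asymptotic behavior at large circulations}, Math. Models Methods Appl. Sci. 19 (2009), 669--705.

\bibitem{MKO} H. K. Moffatt, S. Kida and K. Ohkitani, \emph{Stretched vortices---the sinews of turbulence; large-Reynolds-number asymptotics}, J. Fluid Mech. 259 (1994), 241--264.

\bibitem{Na} J. Nash, \emph{Continuity of solutions of parabolic and elliptic equations}, Amer. J. Math. 80 (1958), 931--954.

\bibitem{Neu} J. C. Neu, \emph{The dynamics of stretched vortices}, J. Fluid Mech. 143 (1984), 253--276.

\bibitem{RS} A. C. Robinson and P. G. Saffman, \emph{Stability and structure of stretched vortices}, Stud. Appl. Math. 70 (1984), 163--181.

\bibitem{SR} P. J. Schmid and M. Rossi, \emph{Three-dimensional stability of a Burgers vortex}, J. Fluid Mech. 500 (2004), 103--112.

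\end{thebibliography}

\end{document}
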